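\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\T}{\mathrm{T}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sums of commutators from the definition of nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05}

\begin{document}
\begin{abstract}
Robert showed that in a C*-algebra of nuclear dimension $m$, every selfadjoint element annihilated by the bounded traces is a limit of sums of $m+1$ self-commutators. A short proof is given, with the same norm bound, that works one matrix block at a time in an arbitrary system of approximations. It uses only Stinespring's theorem and the structure of order zero maps on finite dimensional algebras. Robert's theorem on exact sums is then proved without Cuntz comparison, and the number of self-commutators is lowered from $O(m^3)$ to $7m+9$.
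\end{abstract}

\maketitle

\section{Introduction}
Given a C*-algebra $A$, write $A_0$ for the set of selfadjoint elements on which every bounded trace vanishes. Cuntz and Pedersen \cite{CP} showed that such an element is the sum of a norm convergent series of self-commutators $[x^*,x]=x^*x-xx^*$. How many self-commutators are really needed has been studied since the work of Fack \cite{Fack}. The main theorem of Robert's paper \cite{Rob} bounds this number by the nuclear dimension of Winter and Zacharias \cite{WZ}:

\begin{theorem}[{\cite[Theorem 1.1]{Rob}}]\label{thm:main}
Suppose that the C*-algebra $A$ has nuclear dimension at most $m$. For every $a\in A_0$ and $\epsilon>0$ there are $z_0,\dots,z_m\in A$ such that $\|z_k\|^2\leq 2\|a\|$ for all $k$ and
\[
\Big\|a-\sum_{k=0}^m[z_k^*,z_k]\Big\|<\epsilon .
\]
\end{theorem}

The proof in \cite{Rob} rests on a theorem of Winter and Zacharias \cite[Proposition 3.2]{WZ}, which replaces the approximations $A\to F_\lambda\to A$ by new ones whose downward maps are asymptotically of order zero. It also uses the Cuntz--Pedersen theorem, a reduction to separable algebras, a diagonal argument in $\prod F_\lambda/\bigoplus F_\lambda$, and the structure theorem for order zero maps on infinite dimensional algebras.

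The proof in Section \ref{sec:main} needs none of these. We keep Robert's plan of producing one self-commutator from each of the $m+1$ upward maps, but we leave the approximations as they are. The point is that the normalized trace of a matrix block, weighted by the norm of the upward map on that block, always pulls back to an approximate trace on $A$. To see this we compress to a single eigenspace. The one estimate involved says that the summands of an approximation are almost module maps. It is a multiplicative domain estimate of a known kind (see \cite{KW}, the proof of \cite[Proposition 4.3]{WZ}, and \cite[Lemma 3.4]{Tik}), and we include its few lines of proof.

Robert's second theorem \cite[Theorem 1.2]{Rob} gives exact sums of $O(m^3)$ self-commutators under further hypotheses. In Section \ref{sec:exact} we obtain a linear bound under the same hypotheses:

\begin{theorem}\label{thm:exact}
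Suppose that $A$ is unital, has nuclear dimension at most $m$, and has neither a nonzero finite dimensional representation nor a simple purely infinite quotient. Then every element of $A_0$ is a sum of $7m+9$ self-commutators.
\end{theorem}

Like Fack and Robert, we add up infinitely many commutators lying in orthogonal hereditary subalgebras. In \cite{Rob} the error is carried from each subalgebra to the next, and this requires uniform Cuntz comparison estimates, taken from \cite{RT}. Here commutators with one fixed finite set carry any element into any of the subalgebras, so their relative sizes do not matter. The finite set is supplied by Theorem \ref{thm:main}.

Bounds independent of $m$ are known under stronger regularity assumptions. Ng and Robert \cite{NR} obtained seven commutators in pure C*-algebras whose 2-quasitraces are traces. By the recent preprint \cite{OAI}, these include the separable algebras of finite nuclear dimension without elementary subquotients. The two theorems above allow elementary subquotients, and we do not use these results. The other theorems of \cite{Rob}, on sums of three commutators and on an example of infinite nuclear dimension, are not treated here.

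\section{Preliminaries}\label{sec:prelim}
Traces are positive functionals vanishing on commutators, and $\tr$ is the normalized trace of a matrix algebra. We abbreviate ``completely positive contractive'' to c.p.c. Such a map has order zero if it sends orthogonal positive elements to orthogonal elements. If $F$ is finite dimensional and $\phi\colon F\to A$ is c.p.c.\ of order zero, then there is a $*$-homomorphism $\pi\colon F\to A^{**}$, with range commuting with $\phi(1)$, such that $\phi(b)=\phi(1)\pi(b)$ for all $b\in F$ (see \cite[Theorem 1.2]{WZ}).

By definition, $A$ has nuclear dimension at most $m$ if there is a net of finite dimensional C*-algebras $F_\lambda=F_\lambda^0\oplus\dots\oplus F_\lambda^m$, c.p.c.\ maps $\psi_\lambda\colon A\to F_\lambda$, and maps $\phi_\lambda\colon F_\lambda\to A$ that are c.p.c.\ of order zero on each $F^k_\lambda$, such that $\phi_\lambda\psi_\lambda(x)\to x$ for all $x\in A$. Fix any such net.

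Let $J_\lambda$ index the matrix blocks $M_{n_j}$ of $F_\lambda$ on which $\phi_\lambda$ is nonzero. The blocks of $F_\lambda^k$ are said to have colour $k$. For $j\in J_\lambda$, let $\psi_j\colon A\to M_{n_j}$ and $\phi_j\colon M_{n_j}\to A$ be the components of $\psi_\lambda$ and $\phi_\lambda$, and put
\[
h_j=\phi_j(1),\qquad \theta_j=\phi_j\psi_j,\qquad \sigma_j=\|h_j\|\,\psi_j .
\]
Thus $\phi_\lambda\psi_\lambda=\sum_{j\in J_\lambda}\theta_j$. Applying the structure theorem to each colour, we have
\[
\phi_j(b)=h_j\pi_j(b)=\pi_j(b)h_j\qquad(b\in M_{n_j})
\]
for $*$-homomorphisms $\pi_j\colon M_{n_j}\to A^{**}$, where the projections $\pi_j(1)$ of any one colour are pairwise orthogonal.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
The first lemma is essentially \cite[Lemma 3.5]{Fack}.

\begin{lemma}\label{lem:matrix}
If $b\in M_n$ is selfadjoint, then $b=\tr(b)1+[x^*,x]$ for some $x\in M_n$ with $\|x\|^2\leq 2\|b\|$.
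\end{lemma}
\begin{proof}
Let $\alpha\leq 0\leq\beta$ be the extreme eigenvalues of $b-\tr(b)1$, so that $\beta-\alpha\leq 2\|b\|$. The eigenvalues sum to zero. We can therefore list them so that all partial sums $s_l$ lie in $[\alpha,\beta]$: take a nonpositive one next if the current sum is nonnegative, and a positive one otherwise. Let $\xi_1,\dots,\xi_n$ be corresponding orthonormal eigenvectors, and set $x\xi_l=(s_l-\alpha)^{1/2}\xi_{l+1}$, with indices modulo $n$. Since $s_0=s_n=0$, we get $[x^*,x]\xi_l=(s_l-s_{l-1})\xi_l$ for all $l$, and $\|x\|^2\leq\beta-\alpha$.
\end{proof}

\begin{lemma}\label{lem:key}
There are c.p.c.\ maps $\kappa_j\colon A\to M_{n_j}$ such that, for all $x,y\in A$,
\[
\max_{j\in J_\lambda}\|\sigma_j(xy)-\sigma_j(x)\kappa_j(y)\|\to 0
\quad\text{and}\quad
\max_{j\in J_\lambda}\|\sigma_j(yx)-\kappa_j(y)\sigma_j(x)\|\to 0 .
\]
\end{lemma}
\begin{proof}
Let $A\subseteq A^{**}\subseteq B(H)$ be the universal representation. Some state takes the value $\|h_j\|>0$ at $h_j$, so $\|h_j\|$ is an eigenvalue of $h_j$. On its eigenspace $\pi_j$ restricts to a unital representation of $M_{n_j}$. Hence there is an isometry $W_j$ from $\C^{n_j}$ into this eigenspace with $\pi_j(b)W_j=W_jb$ for all $b$. Then $W_j^*\theta_j(x)=\sigma_j(x)W_j^*$. Setting $\kappa_j(y)=W_j^*yW_j$, we obtain
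\begin{equation}\label{eq:compress}
\sigma_j(xy)-\sigma_j(x)\kappa_j(y)=W_j^*\big(\theta_j(xy)-\theta_j(x)y\big)W_j .
\end{equation}

Fix $x,y\in A$. For a linear map $\theta\colon A\to A$ put
\[
\Delta(\theta)=\theta(y^*x^*xy)-\theta(y^*x^*x)y-y^*\theta(x^*xy)+y^*\theta(x^*x)y .
\]
Take a Stinespring dilation $\theta_j=V^*\rho(\cdot)V$ with $\|V\|\leq 1$, and let $R=\rho(xy)V-\rho(x)Vy$. Then
\[
V^*R=\theta_j(xy)-\theta_j(x)y\quad\text{and}\quad R^*R=\Delta(\theta_j).
\]
In particular the elements $\Delta(\theta_j)$, $j\in J_\lambda$, are positive. Their sum is $\Delta(\phi_\lambda\psi_\lambda)$, and so
\[
\max_{j\in J_\lambda}\|\theta_j(xy)-\theta_j(x)y\|^2\leq\|\Delta(\phi_\lambda\psi_\lambda)\|\to\|\Delta(\mathrm{id}_A)\|=0 .
\]
With \eqref{eq:compress} this gives the first limit. The second follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $\lambda$ choose $j(\lambda)\in J_\lambda$ maximizing $|\tr\sigma_j(a)|$, and call the maximum $\epsilon_\lambda$. The functionals $\tr\circ\,\sigma_{j(\lambda)}$ are positive and contractive. By Lemma \ref{lem:key}, each of their weak* cluster points is a trace, and so vanishes at $a$. By weak* compactness, $\epsilon_\lambda\to 0$.

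For $j\in J_\lambda$, use Lemma \ref{lem:matrix} to write $\psi_j(a)=\tr(\psi_j(a))1+[x_j^*,x_j]$ with $\|x_j\|^2\leq 2\|a\|$. The element $y_j=h_j^{1/2}\pi_j(x_j)$ belongs to $A$, because $h_j^{1/2}$ is a limit of polynomials in $h_j$ without constant term. Applying $\phi_j$ gives
\[
\theta_j(a)=\tr(\psi_j(a))h_j+[y_j^*,y_j],
\]
and the first term on the right has norm $|\tr\sigma_j(a)|\leq\epsilon_\lambda$. Let $z_k$ be the sum of the $y_j$ of colour $k$. Terms of the same colour lie in orthogonal corners of $A^{**}$. Hence $\|z_k\|^2\leq 2\|a\|$ and
\[
\Big\|\phi_\lambda\psi_\lambda(a)-\sum_{k=0}^m[z_k^*,z_k]\Big\|\leq(m+1)\epsilon_\lambda .
\]
Since $\phi_\lambda\psi_\lambda(a)\to a$, the theorem follows.
\end{proof}

\section{Exact sums of commutators}\label{sec:exact}
We now turn to Theorem \ref{thm:exact}. Throughout this section $A$ is unital, $\T(A)$ is its set of tracial states, and $\her(c)=\overline{cAc}$. An element is full if it lies in no proper closed two-sided ideal. We use two published facts:
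\begin{itemize}
\item Nuclear dimension does not increase on passing to quotients or hereditary subalgebras \cite[Propositions 2.3 and 2.5]{WZ}.
\item A simple unital C*-algebra of finite nuclear dimension with no tracial state is purely infinite (\cite[Theorem 5.4]{WZ}; see \cite[Proposition 2.3]{RT} for a statement without separability).
\end{itemize}

The next lemma is standard.

\begin{lemma}\label{lem:full}
Let $c\in A_+$ be full. Then $1=\sum_{l=1}^K z_l^*z_l$ for some $z_1,\dots,z_K\in\overline{cA}$, and $A_0\cap\her(c)\subseteq\her(c)_0$.
\end{lemma}
\begin{proof}
By fullness, $1=\sum_{l=1}^K w_l^*cw_l$ for some $w_l\in A$. Put $z_l=c^{1/2}w_l$. Given a bounded trace $\tau$ on $\her(c)$, define $\tilde\tau(x)=\sum_l\tau(z_lxz_l^*)$ for $x\in A$. The expression $\tilde\tau(xy)=\sum_{l,p}\tau\big((z_lxz_p^*)(z_pyz_l^*)\big)$ is symmetric in $x$ and $y$, so $\tilde\tau$ is a trace. If $x,y\in\her(c)$, then $\tilde\tau(xy)=\sum_l\tau(yz_l^*z_lx)=\tau(xy)$. So $\tilde\tau$ extends $\tau$, and the inclusion follows.
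\end{proof}

The following proposition is related to Pop's theorem \cite{Pop} on algebras without tracial states, which corresponds to $c=0$. Its proof uses the familiar passage from almost central functionals to traces (compare \cite{Con} and \cite{CP}).

\begin{proposition}\label{prop:onto}
Let $g_1,\dots,g_N\in A_{\sa}$ and $D=C^*(1,g_1,\dots,g_N)$. Let $c\in D_+$ satisfy $\tau(c)>0$ for every tracial state $\tau$ of $D$. Then there is $K\geq1$ such that each $a\in A_{\sa}$ can be written as
\[
a=d+\sum_{l=1}^N i[g_l,y_l],
\]
where $d\in\her(c)_{\sa}$ and $y_l\in A_{\sa}$ have norm at most $K\|a\|$.
\end{proposition}
\begin{proof}
By the open mapping theorem, it is enough to show that the real linear map
\[
\Lambda\colon A_{\sa}^{N+1}\to A_{\sa},\qquad \Lambda(y_0,\dots,y_N)=cy_0c+\sum_{l=1}^N i[g_l,y_l],
\]
is onto. If it is not, its adjoint is not bounded below, so there are hermitian functionals $f_n$ of norm one with $\|f_n\circ\Lambda\|\to0$. Regard $A$ as the constant sequences in $E=\ell^\infty(\N,A)$. Define $f((y_n)_n)=\lim_\omega f_n(y_n)$, where $\omega$ is a free ultrafilter. Then $f$ is a hermitian functional of norm one on $E$, and $f(cyc)=f([g_l,y])=0$ for all $y\in E$ and all $l$.

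The identity $[uv,y]=[u,vy]+[v,yu]$ now shows that $f([u,y])=0$ for all $u\in D$ and $y\in E$. So $f$ is invariant under conjugation by the unitaries of $D$. By uniqueness of the Jordan decomposition $f=f_+-f_-$, the same holds for the state $|f|=f_++f_-$. Thus $|f|$ restricts to a tracial state of $D$.

On the other hand, $f(c^2y)=f(cyc)=0$ for all $y\in E$, and hence for all $y\in E^{**}$. Taking for $y$ the difference of the support projections of $f_+$ and $f_-$, we get $|f|(c^2)=0$. Hence $|f|(c)=0$, a contradiction.
\end{proof}

From now on $A$ satisfies the hypotheses of Theorem \ref{thm:exact}. By the two facts above, every simple quotient of $A$ has a tracial state. Consequently,
\begin{equation}\label{eq:full}
c\in A_+\text{ is full}\iff \tau(c)>0\text{ for all }\tau\in\T(A).
\end{equation}
We extend each $\tau\in\T(A)$ to a normal trace on $A^{**}$, and write $d_\tau(b)$ for the trace of the support projection of $b\in A_+$. Recall that $d_\tau$ is subadditive and that $d_\tau(zbz^*)\leq d_\tau(b)$.

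We next construct orthogonal full elements. The construction goes back to \cite[Proposition 3.6]{Win} and \cite[Lemma 3.4]{RT}, and the removal of small blocks to \cite[Proposition 3.4]{WZ}. We need only a qualitative version, which follows quickly from Lemma \ref{lem:key}.

\begin{lemma}\label{lem:small}
For each $L\in\N$ there is $b\in A_+$ with $\tau(b)>0$ and $d_\tau(b)\leq (m+1)/L$ for all $\tau\in\T(A)$.
\end{lemma}
\begin{proof}
Let $\delta_\lambda$ be the largest value of $\|\sigma_j(1)\|$ over the $j\in J_\lambda$ with $n_j<L$ (zero if there are none). We claim that $\delta_\lambda\to0$. Otherwise, along a subnet, there are blocks of a fixed size $n$ whose maps $\sigma_j,\kappa_j$ converge pointwise to bounded maps $\sigma,\kappa\colon A\to M_n$ with $\sigma(1)\neq0$. By Lemma \ref{lem:key}, $\sigma(xy)=\sigma(x)\kappa(y)$ and $\sigma(yx)=\kappa(y)\sigma(x)$. So $\ker\sigma$ is a proper closed two-sided ideal of finite codimension, contrary to hypothesis.

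The sum of the $\theta_j(1)$ with $n_j<L$ has norm at most $(m+1)\delta_\lambda$. We can thus fix $\lambda$ such that, with $J=\{j\in J_\lambda\mid n_j\geq L\}$,
\[
\sum_{j\in J}h_j\geq\sum_{j\in J}\theta_j(1)\geq\tfrac12 .
\]
Put $b=\sum_{j\in J}\phi_j(e_{11})$. For $\tau\in\T(A)$ we have $\tau(b)=\sum_{j\in J}\tau(h_j)/n_j>0$ and
\[
d_\tau(b)\leq\sum_{j\in J}\tau(\pi_j(e_{11}))=\sum_{j\in J}\frac{\tau(\pi_j(1))}{n_j}\leq\frac{m+1}{L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tower}
There are pairwise orthogonal full elements $c_1,c_2,\ldots\in A_+$ with $1-c_n\in A_0$ for all $n$.
\end{lemma}
\begin{proof}
Let $c$ be a full positive contraction. We show that $\her(c)$ contains two orthogonal positive elements that are full in $A$. Choose $z_1,\dots,z_K$ as in Lemma \ref{lem:full}, and let $\eta=\min_{\tau\in \T(A)}\tau(c)>0$. Take $b$ from Lemma \ref{lem:small} with $d_\tau(b)<\eta/K$ for all $\tau$. Then $b'=\sum_l z_lbz_l^*\in\her(c)$ satisfies $\tau(b')=\tau(b)>0$ and $d_\tau(b')<\eta$. Choose $0<\delta<\min_\tau\tau(b')$ and put $g=(1-b'/\delta)_+$. The elements $(b'-\delta)_+$ and $gcg$ of $\her(c)$ are orthogonal. They are full by \eqref{eq:full}, since
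\[
\tau((b'-\delta)_+)\geq\tau(b')-\delta>0,\qquad
\tau(gcg)\geq\tau(c)-\tau(1-g^2)\geq\eta-d_\tau(b')>0 .
\]

Starting from $c=1$, keep one of the two elements and split the other, and so on. This gives a sequence of pairwise orthogonal full positive elements. Finally, replace each term by $\sum_l z_lz_l^*$, where the $z_l$ are given by Lemma \ref{lem:full} for that term. The new element lies in the hereditary subalgebra generated by the old one, and it differs from $1$ by a sum of self-commutators. It is full because the ideal it generates contains every $z_l$.
\end{proof}

The last lemma packs countably many elements into a few generators by means of orthogonal corners, a device familiar from the generator problem (see \cite{OZ}).

\begin{lemma}\label{lem:generators}
Let $(c_n)_{n\geq1}$ be as in Lemma \ref{lem:tower} and let $N=6m+8$. There are $g_1,\dots,g_N\in A_{\sa}$ such that $D=C^*(1,g_1,\dots,g_N)$ contains every $c_n$, and $\tau(c_n)>0$ for all $n$ and all tracial states $\tau$ of $D$.
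\end{lemma}
\begin{proof}
Put $c_0=1$ and $B_n=\her(c_n+c_{n+1})$ for $n\geq0$. By Lemma \ref{lem:full}, $c_n-c_{n+1}\in(B_n)_0$. Theorem \ref{thm:main}, applied to $B_n$, gives $x_{n,0},\dots,x_{n,m}\in B_n$ with
\begin{equation}\label{eq:link}
\Big\|c_n-c_{n+1}-\sum_{k=0}^m[x_{n,k}^*,x_{n,k}]\Big\|<2^{-n-1}.
\end{equation}
Choose $r_n>0$ so small that the following series, taken over $n\geq1$, converge absolutely:
\[
u_k=\sum_{n\text{ odd}}r_nx_{n,k},\qquad v_k=\sum_{n\text{ even}}r_nx_{n,k},\qquad w=\sum_{n}r_ne^{i/n}c_n .
\]
Let $g_1,\dots,g_N$ be the real and imaginary parts of the $3m+4$ elements $w$ and $x_{0,k},u_k,v_k$, for $k=0,\dots,m$.

The element $w$ is normal. Given $n\geq1$, choose a continuous function $\gamma$ on the circle that is $1$ at $e^{i/n}$ and $0$ at $e^{i/l}$ for $l\neq n$. The function $re^{it}\mapsto r\gamma(e^{it})$ sends $w$ to $r_nc_n$, so $c_n\in D$. Next, $B_n\perp B_l$ whenever $n,l\geq1$ and $|n-l|\geq2$. So for odd $n$ we have $(c_n+c_{n+1})^{1/p}u_k\to r_nx_{n,k}$ as $p\to\infty$, and likewise with $v_k$ for even $n\geq2$. Thus $D$ contains every $x_{n,k}$. If $\tau$ is a tracial state of $D$, then \eqref{eq:link} gives $|\tau(c_n)-\tau(c_{n+1})|<2^{-n-1}$ for all $n\geq0$. Since $\tau(c_0)=1$, it follows that $\tau(c_n)>0$.
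\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take $c_n$ and $g_1,\dots,g_N$ as above, and let $K_n$ be the constant of Proposition \ref{prop:onto} for $c=c_n$. Let $a_1=a\in A_0$. Given $a_n\in A_0$, write
\[
a_n=d_n+\sum_{l=1}^N i[g_l,y_{n,l}],
\]
where $d_n\in\her(c_n)$ and the $y_{n,l}$ are selfadjoint and of norm at most $K_n\|a_n\|$. Then $d_n\in A_0$, so $d_n\in\her(c_n)_0$ by Lemma \ref{lem:full}. By Theorem \ref{thm:main}, there are $s_{n,k}\in\her(c_n)$ with $\|s_{n,k}\|^2\leq2\|d_n\|$ such that
\[
a_{n+1}:=d_n-\sum_{k=0}^m[s_{n,k}^*,s_{n,k}]
\]
has norm at most $4^{-n}/K_{n+1}$. Clearly $a_{n+1}\in A_0$, so the construction continues.

For $n\geq2$, the norms of $d_n$ and $y_{n,l}$ are at most $4^{1-n}$. Hence $y_l=\sum_ny_{n,l}$ and $s_k=\sum_ns_{n,k}$ converge absolutely. Since $a_n\to0$ and the algebras $\her(c_n)$ are pairwise orthogonal, summing over $n$ gives
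\[
a=\sum_{l=1}^N i[g_l,y_l]+\sum_{k=0}^m[s_k^*,s_k].
\]
For selfadjoint $g$ and $y$ we have $i[g,y]=[z^*,z]$ with $z=(g+iy)/\sqrt2$. So $a$ is a sum of $N+m+1=7m+9$ self-commutators.
\end{proof}

\begin{remark}
The hypotheses on representations and quotients served only to produce the orthogonal sequence in Lemma \ref{lem:tower}. The bound $7m+9$ therefore holds in every unital C*-algebra of nuclear dimension at most $m$ that contains a sequence of pairwise orthogonal full positive elements.
\end{remark}

\begin{thebibliography}{WZ10}

\bibitem[Con76]{Con}
A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[CP79]{CP}
J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on C*-algebras}, J. Funct. Anal. \textbf{33} (1979), 135--164.

\bibitem[Fac82]{Fack}
T. Fack, \emph{Finite sums of commutators in C*-algebras}, Ann. Inst. Fourier (Grenoble) \textbf{32} (1982), 129--137.

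\bibitem[KW04]{KW}
E. Kirchberg and W. Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. \textbf{15} (2004), 63--85.

\bibitem[NR16]{NR}
P. W. Ng and L. Robert, \emph{Sums of commutators in pure C*-algebras}, M\"unster J. Math. \textbf{9} (2016), 121--154.

\bibitem[OZ76]{OZ}
C. L. Olsen and W. R. Zame, \emph{Some C*-algebras with a single generator}, Trans. Amer. Math. Soc. \textbf{215} (1976), 205--217.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary subquotients}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem[Pop02]{Pop}
C. Pop, \emph{Finite sums of commutators}, Proc. Amer. Math. Soc. \textbf{130} (2002), 3039--3041.

\bibitem[Rob15]{Rob}
L. Robert, \emph{Nuclear dimension and sums of commutators}, Indiana Univ. Math. J. \textbf{64} (2015), 559--576; arXiv:1309.0498.

\bibitem[RT17]{RT}
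L. Robert and A. Tikuisis, \emph{Nuclear dimension and $\mathcal Z$-stability of non-simple C*-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4631--4670; numbering as in arXiv:1308.2941.

\bibitem[Tik14]{Tik}
A. Tikuisis, \emph{Nuclear dimension, $\mathcal Z$-stability, and algebraic simplicity for stably projectionless C*-algebras}, Math. Ann. \textbf{358} (2014), 729--778; numbering as in arXiv:1210.2237.

\bibitem[Win10]{Win}
W. Winter, \emph{Decomposition rank and $\mathcal Z$-stability}, Invent. Math. \textbf{179} (2010), 229--301.

\bibitem[WZ10]{WZ}
W. Winter and J. Zacharias, \emph{The nuclear dimension of C*-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
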